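# The rank of the Kusuoka metric on finitely ramified fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teplyaev expressed the energy on a finitely ramified fractal through a weak gradient and a matrix-valued metric $Z$. He conjectured that $Z$ always has rank one. We show that every strongly local regular Dirichlet form has rank at most one at almost every point that has finite ramification order or positive capacity. No self-similarity, doubling or heat kernel estimate is assumed. This proves the conjecture whenever the cells have boundedly many boundary points, and it gives a scalar version of Teplyaev's theorem without his nondegeneracy hypotheses. The bound cannot be dropped: every finite rank occurs on a fractal satisfying all of his hypotheses. We also disprove his conjecture characterizing weak nondegeneracy.

## 1. Introduction

### Setting

We use the setting of [T, §§2–3] and the numbering of its arXiv version. A *finitely ramified fractal* is a compact metric space $F$ with finite families $\{F_\alpha\}_{\alpha\in\mathcal A_n}$ of *$n$-cells*, $n\ge0$, and finite sets $V_\alpha\subset F_\alpha$ with $|V_\alpha|\ge2$, such that:

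- the cells are distinct, compact and connected, and $F$ is the only $0$-cell;
- each $n$-cell is a union of $(n+1)$-cells;
- $F_\alpha=\bigcup_j F_{\alpha_j}$ implies $V_\alpha\subset\bigcup_j V_{\alpha_j}$;
- distinct $n$-cells satisfy $F_\alpha\cap F_\beta=V_\alpha\cap V_\beta$;
- every strictly decreasing sequence of cells shrinks to a point.

By König's lemma, the maximal diameter of the $n$-cells tends to $0$. Put $V_n=\bigcup_{\alpha\in\mathcal A_n}V_\alpha$ and $V_*=\bigcup_n V_n$. For $x\notin V_*$, let $\alpha_n(x)$ index the $n$-cell containing $x$.

Each $V_\alpha$ carries a resistance form $\mathcal E_\alpha$, which is the trace of the sum of the forms of the next-level cells in $F_\alpha$. By Kigami's theorem [Ki], the compatible forms $\mathcal E_n=\sum_{\alpha\in\mathcal A_n}\mathcal E_\alpha$ increase to a resistance form $\mathcal E$ on $V_*$. We write $\mathcal E(u)=\mathcal E(u,u)$, and likewise for other forms.

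A function is *$n$-harmonic* if it minimizes $\mathcal E$ given its values on $V_n$, and *harmonic* if this holds with $n=0$. As in [T], all $n$-harmonic functions are assumed to extend continuously to $F$. The completion $\Omega$ of $V_*$ in the resistance metric $R$ is then a subset of $F$ [T, Theorem 2]. It may be a proper subset.

Let $h_1,\dots,h_k$ be an energy-orthonormal basis of the harmonic functions modulo constants. Writing $\Gamma$ for energy measures, put
$$\psi=(h_1,\dots,h_k),\qquad \nu=\sum_i\Gamma(h_i),\qquad Z_{ij}=\frac{d\Gamma(h_i,h_j)}{d\nu}.$$
A function is *piecewise harmonic* if, for some $n$, it agrees on each $n$-cell with a globally harmonic function. Teplyaev uses two hypotheses:

- **(WN)** Piecewise harmonic functions are dense in $\operatorname{Dom}\mathcal E$.
- **(HC)** $\psi$ is a homeomorphism onto its image.

Under (WN) he proves $\mathcal E(f)=\int\langle \operatorname{Grad}f,Z\operatorname{Grad}f\rangle\,d\nu$. Under (HC) he obtains $\operatorname{Grad}f=\nabla f$ and $\Delta_\nu f=\operatorname{Tr}(ZD^2f)$ for smooth functions of $\psi$ [T, Theorems 5, 7, 8]. He conjectures that $\operatorname{rank}Z=1$ a.e. on every finitely ramified fractal (Conjecture 4.9), so that $\Delta_\nu$ is a tangential second derivative. He also conjectures that (WN) is equivalent to $\operatorname{supp}\nu=F$ (Conjecture 4.8).

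### Previous results

Vector-valued gradients are now available for general strongly local Dirichlet forms [H2, H4]. The difficulty is to determine their dimension. This is Hino's *index*, which equals the martingale dimension of the diffusion [H2]. The strongest criteria for index one known to me cover:

- the standard Sierpiński gaskets (Kusuoka [Ku]), nested fractals, and p.c.f. self-similar sets with a regular harmonic structure (Hino [H1, H3]);
- forms satisfying Hino's energy–capacity balance conditions, which include scale-uniform lower bounds on the relative capacities of points [H5];
- forms with volume doubling, a Poincaré inequality, a matching capacity upper bound, and spectral dimension below two. Under the first three hypotheses, Chen and Murugan [CM] bound the index by the spectral dimension.

Each criterion requires self-similarity or estimates that are uniform over scales.

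### New results

Let $(\mathcal E,\mathcal F)$ be a strongly local regular Dirichlet form on $L^2(X,m)$. Here $X$ is a locally compact separable metric space and $m$ is a Radon measure of full support. Let $X_N$ be the set of points having arbitrarily small open neighbourhoods with at most $N$ boundary points. Put
$$X_{\rm fin}=\bigcup_{N\ge1}X_N,\qquad X_+=\{x:\operatorname{Cap}(\{x\})>0\}.$$
These sets are Borel, because $X_N$ is a $G_\delta$ and $x\mapsto\operatorname{Cap}(\{x\})$ is upper semicontinuous.

**Theorem A.** *Let $f_1,\dots,f_r\in\mathcal F$ and $\mu=\sum_i\Gamma(f_i)$. The matrix $(d\Gamma(f_i,f_j)/d\mu)$ has rank at most one $\mu$-a.e. on $X_{\rm fin}\cup X_+$.*

Thus topology alone can determine the martingale dimension. For example, it equals one for every nonzero strongly local regular form on a space homeomorphic to the Sierpiński gasket. It also equals one for every such form, on any space, for which points have positive capacity.

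We deduce the following strengthening of Teplyaev's theorems. It assumes neither (WN) nor (HC).

**Theorem B.** *On a finitely ramified fractal, $\operatorname{rank}Z=1$ holds $\nu$-a.e. on*
$$F'=\Omega\cup\{x\notin V_*:\liminf_n|V_{\alpha_n(x)}|<\infty\}.$$
*Suppose that $F'=F$. This holds if $\sup_\alpha|V_\alpha|<\infty$ or if $\Omega=F$. Then:*

*(a) There is $g\in\operatorname{Dom}\mathcal E$ such that, for every $f\in\operatorname{Dom}\mathcal E$, the scalar derivative*
$$\partial f(x)=\lim_{n\to\infty}\frac{\mathcal E_{\alpha_n(x)}(f,g)}{\mathcal E_{\alpha_n(x)}(g,g)}$$
*exists $\Gamma(g)$-a.e., and $\Gamma(f)=(\partial f)^2\,\Gamma(g)$. In particular $\mathcal E(f)=\int(\partial f)^2d\Gamma(g)$.*

*(b) There is a measurable unit vector field $\tau:F\to\mathbb R^k$ with $Z=\tau\tau^T$. For $\varphi\in C^1(\mathbb R^k)$ and $\varphi\in C^2(\mathbb R^k)$ respectively,*
$$\mathcal E(\varphi\circ\psi)=\int\langle\nabla\varphi(\psi),\tau\rangle^2d\nu,\qquad \Delta_\nu(\varphi\circ\psi)=\langle\tau,D^2\varphi(\psi)\,\tau\rangle .$$

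This covers every finitely ramified self-similar set of [T, §7]. The set may be post-critically infinite, and the form need not be self-similar or satisfy $\Omega=F$.

Without a restriction such as $F'=F$, the rank conjecture is false.

**Theorem C.** *For every $d\ge2$ there is a finitely ramified fractal $F\subset\mathbb R^d$, with a form as above satisfying both (WN) and (HC), such that $\operatorname{rank}Z=d$ on a set of positive $\nu$-measure.*

Every point of a finitely ramified fractal has arbitrarily small neighbourhoods with finite boundary. So "at most $N$" cannot be replaced by "finitely many" in Theorem A. Rank two was known on some topologically one-dimensional spaces, such as the carpets of [MTW], but those are infinitely ramified.

**Theorem D.** *There is a finitely ramified fractal, with a form as above, for which $\operatorname{supp}\nu=F$ but (WN) fails.*

## 2. Proof of Theorem A

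We approximate given functions uniformly by functions of smaller energy, contradicting lower semicontinuity. Bouleau and Hirsch [BH] and Eriksson-Bique and Murugan [EM] used this strategy for the energy image density property.

### 2.1. Preliminaries

Let $\mathcal C=\mathcal F\cap C_c(X)$. Normalize $\Gamma$ by $\Gamma(u)(X)=\mathcal E(u)$, and extend it to $\mathcal C+\mathbb R$ by ignoring constants. We use the chain and Leibniz rules [FOT, §3.2] and two further standard facts.

- **Locality.** If $u,v\in\mathcal C+\mathbb R$ agree on a Borel set, then $\Gamma(u)=\Gamma(v)$ on that set [CF, Theorem 4.3.8]. In particular, by density of $\mathcal C$, energy measures have no atoms.
- **Lower semicontinuity.** If $u_n\in\mathcal F$, $u_n\to u$ in $L^2$ and $\liminf\mathcal E(u_n)<\infty$, then $u\in\mathcal F$ and $\mathcal E(u)\le\liminf\mathcal E(u_n)$.

A positive semidefinite matrix has rank at most one exactly when its principal $2\times2$ minors vanish. So we may take $r=2$. We may also take $f=(f_1,f_2)\in\mathcal C^2$. Indeed, convergence in $\mathcal F$ gives convergence of energy measures in total variation. The densities with respect to a common dominating measure then converge a.e. along a subsequence.

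Write $\Gamma(f_i,f_j)=\gamma_{ij}\,\mu$. Suppose, for a contradiction, that $\det\gamma>0$ on a subset of $A$ of positive measure, where $A=X_N$ or $A=X_+$. The essential range of $\gamma|_A$ contains a positive definite matrix $\gamma_0$. Replace $f$ by $\gamma_0^{-1/2}f$, keeping $\mu$ fixed. Then $\gamma\le\Lambda I$ a.e. for some constant $\Lambda$, and for every $\delta>0$ there is a compact $K\subset A$ with
$$\mu(K)>0,\qquad (1-\delta)I\le\gamma\le(1+\delta)I\quad\text{on }K. \tag{1}$$
For $\varphi\in C^1(\mathbb R^2)$ the chain rule reads
$$\Gamma(\varphi(f))=\langle\nabla\varphi(f),\gamma\nabla\varphi(f)\rangle\,\mu. \tag{2}$$

### 2.2. Points of finite order

**Lemma 1.** *If $U$ is a relatively compact Borel set and $w\in\mathcal C+\mathbb R$ vanishes on $\partial U$, then $1_Uw\in\mathcal C$.*

*Proof.* The function $1_Uw$ is continuous. Let $w_\varepsilon=w-((-\varepsilon)\vee w\wedge\varepsilon)$. The set $\overline U\cap\{|w|\ge\varepsilon\}$ is a compact subset of the interior of $U$. Choose $\chi\in\mathcal C$ equal to $1$ on this set and supported in that interior. Then $1_Uw_\varepsilon=\chi w_\varepsilon\in\mathcal C$, and its energy is at most $\Gamma(w)(X)$ by locality. Let $\varepsilon\to0$ and use lower semicontinuity. ∎

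The next lemma is the uncrossing argument familiar from the theory of graph cuts.

**Lemma 2.** *If $U_1,\dots,U_s$ are Borel sets with $|\partial U_j|\le N$, there are disjoint Borel sets $U_j'\subset U_j$ with the same union and with $|\partial U_j'|\le N$.*

*Proof.* For any sets $U,V$, the union of $\partial(U\setminus V)$ and $\partial(V\setminus U)$ lies in $\partial U\cup\partial V$. Their intersection lies in $\partial U\cap\partial V$. Hence
$$|\partial(U\setminus V)|+|\partial(V\setminus U)|\le|\partial U|+|\partial V|.$$
If two members $U,V$ of the family meet, we can therefore replace $U$ by $U\setminus V$, or $V$ by $V\setminus U$, keeping both the bound and the union. Each step strictly shrinks one member within the finite Boolean algebra generated by the original sets. So the process terminates. ∎

Put $M=N^2+1$ and $e_i=(\cos\frac{\pi i}M,\sin\frac{\pi i}M)$ for $1\le i\le M$. Fix $L$ with $\cos\frac\pi{2M}<L<1$.

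**Lemma 3.** *If $S\subset\mathbb R^2$ and $|S|\le N$, there are $i$ and $\varphi\in C^1(\mathbb R^2)$ with $|\nabla\varphi|\le L$ and $\varphi=\langle e_i,\cdot\rangle$ on $S$.*

*Proof.* A line makes an angle less than $\pi/(2M)$ with at most one of the lines $\mathbb Re_i$. There are fewer than $M$ pairs of points in $S$. So for some $i$, the function $\langle e_i,\cdot\rangle|_S$ is $\cos\frac{\pi}{2M}$-Lipschitz. Extend it to $\mathbb R^2$ with the same constant by McShane's theorem. Mollify, and correct the arbitrarily small errors on $S$ by multiples of fixed bump functions. ∎

Now let $A=X_N$. Choose $\delta$ with $c:=1-\delta-L^2(1+\delta)>0$, and take $K$ as in (1). Let $\varepsilon>0$ be so small that the $\varepsilon$-neighbourhood $K_\varepsilon$ of $K$ is relatively compact. By compactness and Lemma 2, $K$ is covered by finitely many disjoint nonempty Borel sets $U_j\subset K_\varepsilon$ with $\operatorname{diam}U_j<\varepsilon$ and $|\partial U_j|\le N$.

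Apply Lemma 3 to $S=f(\partial U_j)$. If $\partial U_j$ is empty, use one point of $f(U_j)$ instead. We obtain an index $i(j)$ and a function $\varphi_j$. The function
$$w_j=\varphi_j(f)-\langle e_{i(j)},f\rangle$$
vanishes on $\partial U_j$, and $|w_j|\le2\operatorname{diam}f(\overline{U_j})$ on $U_j$. By Lemma 1,
$$u_i^\varepsilon=\langle e_i,f\rangle+\sum_{j:\,i(j)=i}1_{U_j}w_j$$
belongs to $\mathcal C$. By uniform continuity of $f$, it tends to $\langle e_i,f\rangle$ uniformly and in $L^2$ as $\varepsilon\to0$.

Locality, (1) and (2) give
$$\begin{aligned}\sum_{i=1}^M\big(\mathcal E(u_i^\varepsilon)-\mathcal E(\langle e_i,f\rangle)\big)
&=\sum_j\int_{U_j}\big(\langle\nabla\varphi_j(f),\gamma\nabla\varphi_j(f)\rangle-\langle e_{i(j)},\gamma e_{i(j)}\rangle\big)\,d\mu\\
&\le-c\,\mu(K)+\Lambda\,\mu(K_\varepsilon\setminus K).\end{aligned}$$
The right side tends to $-c\mu(K)<0$. This contradicts lower semicontinuity.

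### 2.3. Points of positive capacity

Let $A=X_+$, and take $K$ as in (1) with $\delta=1/10$. We first show that $f(K)$ is Lebesgue null. We use logarithmic cutoffs in the image, as Hino does in [H3].

Let $\sigma=f_*(\mu+m|_{\operatorname{supp}f})$, a finite measure on $\mathbb R^2$. For Lebesgue-a.e. $y\ne0$, we have $\sigma(B(y,r))\le C_yr^2$ for all $r>0$. Fix such a $y$. Choose $\theta\in C_c^\infty(B(0,1))$ with $0\le\theta\le1$ and $\theta=1$ on $B(0,\frac12)$, and put
$$\zeta_n(z)=\frac1n\sum_{j=n+1}^{2n}\theta(2^j(z-y)).$$
The gradients of the summands live on disjoint annuli, so $\int(|\nabla\zeta_n|^2+\zeta_n^2)\,d\sigma=O(1/n)$. For large $n$, the function $\zeta_n(f)$ belongs to $\mathcal C$ and equals $1$ near $f^{-1}(y)$. By (2), $\operatorname{Cap}(f^{-1}(y))=0$, so $y\notin f(K)$. Thus $f(K)$ is null.

One could now finish with the energy image density theorem of [EM]. We give an elementary argument instead, based on the covering of planar null sets due to Alberti, Csörnyei and Preiss [ACP].

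**Lemma 4.** *Let $E\subset\mathbb R^2$ be compact and null, and let $\varepsilon>0$. There are $\varphi_1,\varphi_2\in C^1(\mathbb R^2)$ with $|\varphi_i(y)-y_i|\le\varepsilon$ and $|\nabla\varphi_i|\le1$ everywhere, and with $|\nabla\varphi_1|^2+|\nabla\varphi_2|^2\le\frac32$ on $E$.*

*Proof.* Let $S$ be the set of points of $\eta\mathbb Z^2$ within distance $\eta$ of $E$. Then $n:=|S|=o(\eta^{-2})$ as $\eta\to0$. Order $S$ by declaring $p\preceq q$ if $q_1-p_1\ge|q_2-p_2|$.

Remove chains with at least $\sqrt n$ points for as long as possible, and partition the remainder by height in the order. This splits $S$ into at most $\sqrt n$ chains and at most $\sqrt n$ antichains. Each chain lies on a $1$-Lipschitz graph $y_2=a(y_1)$, and each antichain lies on a $1$-Lipschitz graph $y_1=a(y_2)$. Let $E_2$ be the set of points of $E$ at distance at most $\eta$ from one of the chains. Define $E_1$ likewise with the antichains. Then $E=E_1\cup E_2$.

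Let $a_1,\dots,a_J$ be the functions associated with the chains. Rearrange them pointwise so that $a_1\le\dots\le a_J$; they remain $1$-Lipschitz. The open strips $|y_2-a_j(y_1)|<2\eta$ cover the compact set $E_2$.

Put $b_1=a_1$ and $b_j=\max(a_j,b_{j-1}+4\eta)$. The strips $|y_2-b_j(y_1)|\le2\eta$ have disjoint interiors. They cover the earlier strips, because by induction the first $j$ of them contain $\{a_j-2\eta\le y_2\le b_j+2\eta\}$. The function
$$y_2-\frac12\sum_{j=1}^J\big((-2\eta)\vee(y_2-b_j(y_1))\wedge2\eta\big)$$
differs from $y_2$ by at most $\sqrt n\,\eta=o(1)$. Its gradient is a.e. $(b_j'/2,1/2)$ in the $j$th strip and $(0,1)$ outside the strips. A sufficiently fine mollification gives $\varphi_2$, with $|\nabla\varphi_2|^2\le\frac12$ on $E_2$. Construct $\varphi_1$ symmetrically. ∎

Choose an open $O\supset K$ with $4\Lambda\mu(O\setminus K)<\mu(K)/10$. Choose $\chi\in\mathcal C$ supported in $O$, with $0\le\chi\le1$ and $\chi=1$ on $K$. Apply Lemma 4 to $E=f(K)$, and put
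$$u_i=f_i+\chi\cdot(\varphi_i(f)-f_i).$$
Then $u_i=\varphi_i(f)$ on $K$ and $u_i=f_i$ off $O$. The chain rule gives
$$\Gamma(u_i)(O\setminus K)\le2\Lambda\mu(O\setminus K)+2\varepsilon^2\mathcal E(\chi).$$
Therefore
$$\sum_{i=1}^2\big(\mathcal E(u_i)-\mathcal E(f_i)\big)\le\Big(\frac32\cdot\frac{11}{10}-2\cdot\frac9{10}+\frac1{10}\Big)\mu(K)+4\varepsilon^2\mathcal E(\chi).$$
As $\varepsilon\to0$, the right side tends to $-\mu(K)/20$, while $u_i\to f_i$ in $L^2$. This contradiction completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

**The Dirichlet form.** Fix $v_0\in V_0$. Let $m=\sum_{v\in V_*}m_v\delta_v$, where $m_v>0$ and $\sum m_v(1+R(v,v_0))<\infty$. The inequality
$$|u(v)|\le|u(v_0)|+\sqrt{R(v,v_0)\,\mathcal E(u)} \tag{3}$$
shows that $(\mathcal E,\operatorname{Dom}\mathcal E)$ is a closed Markovian form on $L^2(F,m)$.

The $n$-harmonic interpolants of $u\in\operatorname{Dom}\mathcal E$ converge to $u$ in energy. Those of $u\in C(F)$ converge uniformly, by the maximum principle on cells. So the form is regular. If $u$ is constant near the support of $v$, then $\mathcal E_n(u,v)=0$ for large $n$. So the form is strongly local.

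For continuous $u,\chi\in\operatorname{Dom}\mathcal E$ we have $\int\chi\,d\Gamma(u)=\mathcal E(u,\chi u)-\frac12\mathcal E(u^2,\chi)$. Computing the right side with $\mathcal E_n$ shows that $\Gamma(u)$ is the weak limit of $\sum_{\alpha\in\mathcal A_n}\mathcal E_\alpha(u)\delta_{x_\alpha}$, for any choice of $x_\alpha\in F_\alpha$. Since cells are closed,
$$d_\alpha(u):=\Gamma(u)(F_\alpha)-\mathcal E_\alpha(u)\ge0.$$
By density this holds for all $u\in\operatorname{Dom}\mathcal E$. Since $\Gamma(u)$ has no atoms, for $\alpha\in\mathcal A_n$ we have
$$d_\alpha(u)\ge\sum_{\beta\in\mathcal A_{n+1},\,F_\beta\subset F_\alpha}d_\beta(u),\qquad \sum_{\beta\in\mathcal A_n}d_\beta(u)=\mathcal E(u)-\mathcal E_n(u)\to0. \tag{4}$$
In particular $\Gamma(h)(F_\alpha)=\mathcal E_\alpha(h)$ for harmonic $h$. So $\nu$ and $Z$ are the objects defined in [T].

**The rank.** A point $x\in\Omega$ is the limit in $F$ of an $R$-bounded sequence in $V_*$. If $u\ge1$ $m$-a.e. near $x$, then (3) gives $1\le C_x(\mathcal E(u)+\|u\|_2^2)$. Thus $x$ has positive capacity.

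For $x\notin V_*$, the interior of $F_{\alpha_n(x)}$ is a neighbourhood of $x$ with boundary in $V_{\alpha_n(x)}$. Hence $F'\subset X_{\rm fin}\cup X_+$, where $X=F$. Theorem A and $\operatorname{Tr}Z=1$ give the first assertion.

**(a)** By [H2, Proposition 2.7], there is $g\in\operatorname{Dom}\mathcal E$ with $\Gamma(u)\ll\Gamma(g)$ for all $u\in\operatorname{Dom}\mathcal E$. By (4), the ratios $d_{\alpha_n(x)}(u)/\Gamma(g)(F_{\alpha_n(x)})$ form a nonnegative $\Gamma(g)$-supermartingale whose integrals tend to $0$. They therefore tend to $0$ a.e. The martingale convergence theorem now gives
$$\frac{\mathcal E_{\alpha_n(x)}(u)}{\Gamma(g)(F_{\alpha_n(x)})}\longrightarrow\frac{d\Gamma(u)}{d\Gamma(g)}(x)\qquad\Gamma(g)\text{-a.e.}$$
Taking $u=g$ and $u=f\pm g$ shows that $\partial f$ exists and equals $d\Gamma(f,g)/d\Gamma(g)$. By Theorem A, the density matrix of $(f,g)$ has determinant zero. This says exactly that $d\Gamma(f)/d\Gamma(g)=(\partial f)^2$.

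**(b)** Normalize the first nonzero column of $Z$ to obtain $\tau$. The energy formula is then the chain rule. For the Laplacian, let $u\in\operatorname{Dom}\mathcal E$ be continuous and vanish on $V_0$, and put $w_i=\partial_i\varphi(\psi)$. Harmonicity gives $\mathcal E(h_i,w_iu)=0$. Hence
$$\mathcal E(\varphi\circ\psi,u)=\sum_i\int w_i\,d\Gamma(h_i,u)=-\sum_i\int u\,d\Gamma(h_i,w_i)=-\int u\,\langle\tau,D^2\varphi(\psi)\tau\rangle\,d\nu.$$
This is the Gauss–Green identity defining $\Delta_\nu$. ∎

## 4. Proof of Theorem C

We connect a totally disconnected set of positive volume by a graph whose mesh shrinks near that set. Graph fillings of compact sets were used by Eriksson-Bique [E]. Our edge weights are those of the Voronoi finite volume scheme [EGH], which make affine functions harmonic.

### 4.1. The space

Starting from $[0,1]$, remove at step $n\ge1$ a middle open interval of length $3^{-n-1}$ from each remaining interval. The resulting Cantor set $C_0$ has measure $2/3$. Put $K=C_0^d$ and $\delta(x)=\operatorname{dist}(x,K)$.

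For $x\notin K$, let $\ell(x)$ be the largest integer power of $2$ not exceeding $\delta(x)/(100\sqrt d)$. Set
$$P=\{p\notin K:\ p\in\ell(p)\mathbb Z^d\}.$$
On $B_x=B(x,\delta(x)/2)$, the function $\ell$ lies between $\ell(x)/2$ and $2\ell(x)$. Hence
$$B_x\cap2\ell(x)\mathbb Z^d\subset B_x\cap P\subset\tfrac12\ell(x)\mathbb Z^d. \tag{5}$$
It follows that $\operatorname{dist}(x,P)\le\delta(x)/100$, and by continuity this also holds on $K$. So the closed Voronoi cell $W_p$ of $p\in P$ satisfies
$$B(p,\ell(p)/4)\subset W_p\subset\overline B(p,\delta(p)/99). \tag{6}$$
These cells form a locally finite tiling of $\mathbb R^d\setminus K$ by convex polytopes.

If $W_p$ and $W_q$ share a facet $\Sigma_e$, call the segment $e=[p,q]$ an *edge*. Put $a_e=\mathcal H^{d-1}(\Sigma_e)$ and $n_e=(q-p)/|q-p|$. By (6), the length of $e$ satisfies $|e|\le2\delta(p)/99$.

Distinct edges meet at most in a common endpoint. To see this, centre a closed ball at a generic point of $\Sigma_e$, with $p$ and $q$ on its boundary. It contains no other point of $P$. Given two edges with such balls $\overline B(c,r)$ and $\overline B(c',r')$, consider the affine function $|x-c|^2-r^2-|x-c'|^2+r'^2$. It is $\le0$ on the first edge and $\ge0$ on the second, and it vanishes at an endpoint only if that endpoint is shared.

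Now consider the edges meeting $B(p,\delta(p)/10)$. By (6) and convexity, they and their facets are determined by $P\cap B_p$. By (5), after translating by $-p$ and dividing by $\ell(p)$, there are only finitely many possible configurations. So, with constants depending only on $d$:

> **(G)** The number of these edges is bounded. They satisfy $|e|\asymp\delta(p)$ and $a_e\asymp\delta(p)^{d-1}$. Disjoint ones are at distance $\gtrsim\delta(p)$, and adjacent ones meet at angles bounded below.

Define a closed set and a measure on it by
$$X=K\cup\bigcup_e e,\qquad m=\mathcal L^d|_K+\sum_ea_e\,\mathcal H^1|_e.$$
For smooth $u$, put $Du=\nabla u$ on $K$ and $Du=\langle\nabla u,n_e\rangle n_e$ on $e$.

Let $S_p$ be the union of the half-edges at $p$. Decomposing $W_p$ into pyramids with apex $p$ gives
$$m(S_p)=d\,\mathcal L^d(W_p). \tag{7}$$
In particular $m$ is finite on bounded sets.

**Lemma 5.** *For $u\in C_c^\infty(\mathbb R^d)$, let $u^\flat=u$ on $K$ and $u^\flat=u(p)$ in the interior of $W_p$. Then $u^\flat\in BV(\mathbb R^d)$ and*
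$$\nabla u^\flat=\nabla u\,\mathcal L^d|_K+\sum_{e=[p,q]}(u(q)-u(p))\,n_e\,\mathcal H^{d-1}|_{\Sigma_e}. \tag{8}$$
*Consequently*
$$\int_XDu\,dm=0. \tag{9}$$

*Proof.* Write $u^\flat=u+\sum_p(u(p)-u)1_{W_p}$. Only cells in a bounded region contribute. By (6), the $p$th term has $BV$ norm at most $C_u\mathcal L^d(W_p)$. So the series converges in $BV$, and termwise differentiation gives (8).

Since $u^\flat$ has compact support, the vector measure (8) has total mass zero. This is (9), because $\int_eDu\,dm=a_e(u(q)-u(p))n_e$. ∎

**Lemma 6.** *There is $C$ such that, for all $x\in X$, $r>0$ and $u\in C_c^\infty(\mathbb R^d)$,*
$$m(B(x,r))\asymp r\,(r+\delta(x))^{d-1},\qquad \inf_{c\in\mathbb R}\int_{B(x,r)}|u-c|\,dm\le Cr\int_{B(x,Cr)}|Du|\,dm.$$

*Proof.* First let $x\in K$. If $S_p\cup W_p$ meets $B(x,r)$, then $\delta(p)\le2r$, and $W_p$ and all edges at $p$ lie in $B(x,2r)$. With (7), this gives $m(B(x,r))\asymp r^d$.

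Integrating along half-edges gives $\int_{S_p}|u-u(p)|\,dm\le\delta(p)\int_{S_p}|Du|\,dm$. Therefore
$$\int_{B(x,r)}|u-c|\,dm\le d\int_{B(x,2r)}|u^\flat-c|\,d\mathcal L^d+2r\int_{B(x,2r)}|Du|\,dm.$$
By the Euclidean Poincaré inequality for $BV$ functions, the first term is at most $Cr|\nabla u^\flat|(B(x,2r))$ for a suitable $c$. By (8), this is at most $Cr\int_{B(x,4r)}|Du|\,dm$.

Next let $x\notin K$ and $r\le c_0\delta(x)$, where $c_0$ is a small constant. By (G), $m(B(x,r))\asymp r\delta(x)^{d-1}$. Also, each $y\in X\cap B(x,r)$ is joined to $x$ by a path of length less than $Cr$ within at most two edges. Thus
$$|u(y)-u(x)|\le C\delta(x)^{1-d}\int_{B(x,Cr)}|Du|\,dm.$$
Integrating in $y$ gives the inequality.

Finally let $r>c_0\delta(x)>0$, and let $z\in K$ be nearest to $x$. Then $B(x,r)\subset B(z,(1+c_0^{-1})r)$, so the first case gives the inequality and the upper volume bound. For the lower bound, $B(x,r)$ contains $B(z,r/2)$ if $r\ge2\delta(x)$, and contains $B(x,c_0\delta(x))$ otherwise. ∎

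Thus $m$ is doubling and has full support in $X$. Moreover $X$ is connected. Otherwise some smooth function would be locally constant but nonconstant on a large ball of $X$, contradicting Lemma 6.

### 4.2. The energy

Applying (9) to a product gives $\int v\,Du\,dm=-\int u\,Dv\,dm$. Hence $D$ is closable in $L^2(m)$. The closure $(\mathcal Q,\mathcal D)$ of $\mathcal Q(u)=\int|Du|^2dm$ on $C_c^\infty(\mathbb R^d)|_X$ is a strongly local regular Dirichlet form with energy measures $|Du|^2m$. Functions in $\mathcal D$ are $H^1$ on each edge and continuous on $X\setminus K$.

Call $u$ a *weak solution* in an open set $U\subset X$ if $\int\langle Du,Dw\rangle\,dm=0$ for all $w\in\mathcal D$ with compact support in $U$. By (9), affine functions are weak solutions in $X$.

We use two standard theorems.

1. For a doubling measure, the inequality of Lemma 6 implies the $L^2$ Poincaré inequality $\inf_c\int_{B(x,r)}|u-c|^2dm\le C'r^2\int_{B(x,C'r)}|Du|^2dm$ [HK, Theorem 5.1]. This extends to $\mathcal D$ by density.
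2. Suppose that the intrinsic metric of a strongly local regular form induces the topology and has compact closed balls. If doubling and the $L^2$ Poincaré inequality hold for its balls, then weak solutions are locally Hölder continuous [BM, St].

The intrinsic distance between $x$ and $y$ is the supremum of $u(x)-u(y)$ over continuous $u$ locally in $\mathcal D$ with $|Du|\le1$. Affine functions show that it is at least $|x-y|$. Telescoping ball averages with Lemma 6 shows that it is at most $C|x-y|$. So the second theorem applies, and weak solutions are continuous.

### 4.3. Cells and the resistance form

Call a hyperplane $\{x_i=t\}$ *admissible* if $t\notin C_0$ and $t$ is not a dyadic rational. Such $t$ are dense. An admissible hyperplane misses $K\cup P$, so it meets $X$ in a locally finite set of interior points of edges.

Let $V$ be a nonempty finite set of interior points of edges. Since $X$ is connected, every nonempty relatively clopen subset of $X\setminus V$ contains one of the $2|V|$ short half-intervals at $V$. So $X\setminus V$ has finitely many components. Each is open and has nonempty boundary contained in $V$.

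Let $U$ be a bounded component. Let $\mathcal D_U$ consist of the functions in $\mathcal D$ that vanish on $\partial U$ and a.e. off $U$. If $u\in\mathcal D$ vanishes on $\partial U$, then $1_Uu\in\mathcal D_U$. Indeed, near $\partial U$ this is a statement about $H^1$ of an interval, and elsewhere $1_U$ is locally constant.

The Poincaré inequality on a large ball gives $\|w\|_2^2\le C_U\mathcal Q(w)$ on $\mathcal D_U$. So each $u\in\mathcal D$ has a unique modification $H_Uu\in u+\mathcal D_U$ that is $\mathcal Q$-orthogonal to $\mathcal D_U$. Its restriction to $\overline U$ depends only on $u|_{\partial U}$. This restriction is continuous by §4.2, and it attains the minimum in
$$\mathcal E_U(g)=\min\Big\{\int_U|Du|^2dm:\ u\in\mathcal D,\ u|_{\partial U}=g\Big\}.$$

The form $\mathcal E_U$ is Markovian. It vanishes exactly on constants, by the Poincaré inequality on small balls and the connectedness of $U$. Hence it is a resistance form on $\partial U$.

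If $u$ is affine near $\overline U$, then $H_Uu=u$. It follows that $|\partial U|\ge2$, since otherwise every coordinate function would be constant on $\overline U$.

Choose a cube $Q$ with admissible faces and with $K$ in its interior. Some component $U_0\subset Q$ of $X\setminus\partial Q$ has $\mathcal L^d(U_0\cap K)>0$. Put
$$F=\overline{U_0},\qquad V_0=\partial U_0.$$
Obtain $V_{n+1}$ from $V_n$ by adding the intersection of $F$ with a finite grid of admissible hyperplanes. Take the grid so fine that each component of $F\setminus V_{n+1}$ has less than half the diameter of every component of $F\setminus V_n$.

The $n$-cells are the closures $F_\alpha=\overline U$ of the components $U$ of $F\setminus V_n$. Set
$$V_\alpha=\partial U=F_\alpha\cap V_n,\qquad \mathcal E_\alpha=\mathcal E_U.$$
These cells are compact, connected and distinct, and their diameters tend to $0$. Each is a union of cells of the next level, and two $n$-cells meet only in $V_n$. Together with $V_\alpha=F_\alpha\cap V_n$, this gives all the axioms of §1.

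Minimizing first within the next-level cells shows that the forms $\mathcal E_\alpha$ are compatible. They therefore define a resistance form $\mathcal E$ on $V_*$, and
$$\mathcal E(u|_{V_*})\le\int_F|Du|^2dm\qquad(u\in\mathcal D). \tag{10}$$
The $n$-harmonic functions are obtained by applying $H_U$ in every $n$-cell. So they are continuous on $F$ and are restrictions of elements of $\mathcal D$.

### 4.4. The rank and the hypotheses

For harmonic $h$ we have $\mathcal E_\alpha(h)=\int_{F_\alpha}|Dh|^2dm$ for every cell. Thus $\Gamma(h)=|Dh|^2m|_F$, and $Z$ is the Gram matrix of $Dh_1,\dots,Dh_k\in\mathbb R^d$ divided by its trace.

The Euclidean coordinates are harmonic. So $\psi$ is injective, which gives (HC). It also follows that the vectors $Dh_j$ span $\mathbb R^d$ a.e. on $K\cap F$. Hence
$$\nu(K\cap F)>0\qquad\text{and}\qquad\operatorname{rank}Z=d\quad\nu\text{-a.e. on }K\cap F.$$

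It remains to prove (WN). By (10) and the density of $n$-harmonic functions, it suffices to approximate $u\in C_c^\infty(\mathbb R^d)$ by piecewise harmonic functions in the seminorm $\|D\cdot\|_{L^2(F,m)}$.

At step $n$ of the Cantor construction, $K$ is covered by cubes of side at most $2^{-n}$ with mutual distances at least $3^{-n-1}$. Near each cube, replace $u$ by its first-order Taylor polynomial at the centre. Use cutoffs supported within $3^{-n-2}$ of the cube, with gradient $O(3^n)$. This changes $\nabla u$ uniformly by $O(2^{-n}+3^n4^{-n})$, which tends to $0$. So we may assume that $u$ is locally affine on a neighbourhood of $K$.

Only finitely many points of $P\cap F$ lie outside this neighbourhood. The same operation in small balls makes $u$ affine near each of them.

The part of $F$ where $u$ is not yet locally affine is covered by finitely many segments inside edges, with endpoints in $V_*$. On these segments, replace $u$ by a fine piecewise linear interpolant with nodes in the dense set $V_*$. For large $n$, the resulting function agrees on each $n$-cell with an affine function. It is therefore piecewise harmonic. This proves (WN) and Theorem C. ∎

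## 5. Proof of Theorem D

Let $I=[0,1]\times\{0\}$. For each closed dyadic interval $J\subset[0,1]$ of length $2^{-n}$ and midpoint $c_J$, put $t_J^\pm=(c_J,\pm2^{-n})$. Draw three segments from $t_J^\pm$: one to $(c_J,0)$, and one to $t_{J'}^\pm$ for each half $J'$ of $J$. Call them edges of generation $n$, and give each the resistance $r_e=(2/3)^n$. Let $F$ be the union of $I$ and all the edges. It is compact.

Let $B_J$ consist of $J\times\{0\}$ and the edges drawn from $t_{J'}^\pm$ for all $J'\subset J$. Take $V_0=\{t^+_{[0,1]},t^-_{[0,1]}\}$. For $n\ge1$, the $n$-cells are:

- the sets $B_J$ with $|J|=2^{-n}$, whose vertices are $t_J^\pm$ and the two ends of $J\times\{0\}$;
- the segments obtained by cutting each edge of generation less than $n$ into $2^n$ equal parts, whose vertices are their endpoints.

These cells satisfy the axioms of §1. Parametrize each edge by $[0,1]$. On functions that are $H^1$ on $I$ and on each edge, and that match at the junctions, consider the energy
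$$\int_I|u'|^2+\sum_er_e^{-1}\int_0^1|u_e'|^2.$$

If $|J|=2^{-n}$, any two points of $B_J$ are joined in $B_J$ by a path of resistance $O((2/3)^n)$. So functions of finite energy are continuous, and they form a Hilbert space modulo constants. Smooth functions have finite energy, since $\sum_n2^n4^{-n}(3/2)^n<\infty$. Minimizing on cells therefore gives compatible resistance forms $\mathcal E_\alpha$ with continuous $n$-harmonic functions.

Let $h$ be harmonic with boundary values $\pm1$. By reflection, $h=0$ on $I$. By uniqueness and the symmetry of the binary tree, $h(t_J^+)=a_n$ depends only on $n$. Kirchhoff's law gives
$$6a_{n+1}-11a_n+2a_{n-1}=0\qquad(n\ge1).$$
The bounded solution with $a_0=1$ is $a_n=\big((11-\sqrt{73})/12\big)^n$. So $h$ is nonconstant and linear on every edge. Every cell contains a segment of an edge, and hence $\operatorname{supp}\nu=F$.

Every harmonic function has the form $ah+b$. So every piecewise harmonic function $w$ is constant on $I$. For $u(x)=x_1$, the part of the energy carried by $I$ gives
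$$\mathcal E(u-w)\ge\mathcal E_n(u-w)\ge\sum_{|J|=2^{-n}}\frac{|J|^2}{|J|}=1\qquad(n\ge1).$$
Thus (WN) fails. ∎

In this example $Z$ is the $1\times1$ matrix $1$. So [T, Proposition 4.10], which derives (WN) from full support and rank one, is incorrect as stated. That proposition is not used above.
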